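\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\gaw}{A_a^{\f_1,\f_2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Flandrin conjectured that the integral of a Wigner distribution over a convex set never exceeds the energy of the signal. This is false, and one is led to ask whether it holds up to a constant factor. We prove that it does for signals on $\R$, and that it does not for signals on $\R^d$, $d\geq4$. More precisely, the Weyl operators whose symbols are characteristic functions of convex subsets of the plane are uniformly bounded on the Wiener amalgam space $W(L^p,L^q)$ if and only if $1<p,q<\infty$. For $d\geq4$ uniform boundedness fails for all exponents. For $d=2,3$ it fails except possibly when $p=q=2$, and these two cases are left open. Consequences are drawn for localization operators and for the short-time Fourier transform.
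\end{abstract}

\title[Localization on convex sets]{Sharp Continuity Results for Time-Frequency Localization on Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

There are two classical ways of measuring how much of a signal lies in a region of the time-frequency plane. The first uses the \emph{short-time Fourier transform} (STFT)
\[
V_\f f(x,\omega)=\int_{\R^d}f(t)\overline{\f(t-x)}e^{-2\pi i t\omega}\,dt,
\]
and leads to the \emph{localization operators} $\gaw$, with symbol $a$ and windows $\f_1,\f_2$, defined by
\[
\la\gaw f,g\ra=\int_{\R^{2d}}a\,V_{\f_1}f\,\overline{V_{\f_2}g}.
\]
Cordero and Nicola \cite{CN} determined the exponents for which symbols in Lebesgue or Wiener amalgam spaces give bounded operators on these spaces. In particular, bounded symbols give bounded operators on $L^2$ and, in general, on no other $L^p$.

The second way needs no window. It uses the \emph{Wigner distribution}
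\[
W(f,g)(x,\omega)=\int_{\R^d}f(x+t/2)\overline{g(x-t/2)}e^{-2\pi i t\omega}\,dt,
\]
and leads to the \emph{Weyl operators} $L_a$, defined by $\la L_af,g\ra=\int aW(f,g)$. We write $L_K$ when $a=\chi_K$. These operators were proposed for time-frequency localization by Flandrin \cite{Fl} and by Ramanathan and Topiwala \cite{RT}. Every $\gaw$ is a Weyl operator with a smoothed symbol. Without the smoothing even $L^2$ boundedness is delicate, because $W(f,f)$ changes sign and is generically not integrable \cite{Le}. So the shape of $K$ has to play a role.

In 1988 Flandrin conjectured that, for $d=1$,
\begin{equation}\label{flandrin}
\int_KW(f,f)\leq\|f\|_2^2\qquad\text{for every convex set }K\subset\R^2.
\end{equation}
This is true for disks \cite{Fl,BDW}, and for balls in any dimension by a theorem of Lieb and Ostrover \cite{LO}. However, for a quarter-plane the spectrum of $L_K$ extends slightly beyond $1$ \cite{We,WB}, and Delourme, Duyckaerts and Lerner \cite{DDL} disproved \eqref{flandrin} with large squares. In his memoir \cite{Le}, Lerner bounds the integral over a convex polygon by a constant which grows with the number of vertices. He leaves open whether a single constant works for all convex sets. This statement is the \emph{weak form of Flandrin's conjecture}, and we know of no earlier proof of it. Recent sharp results on time-frequency concentration, such as \cite{NT,Ni}, concern the nonnegative density $|V_gf|^2$, for which the question does not arise.

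Our first result proves the weak conjecture, on a full scale of spaces. In simplified form it reads as follows (see Theorem \ref{main}).
\vskip0.1truecm
\textit{Let $1<p<\infty$. There is a constant $C_p$ such that, for every convex set $K\subset\R^2$ and all $f,g\in\cS(\R)$,}
\[
\Big|\int_KW(f,g)\Big|\leq C_p\|f\|_p\|g\|_{p'}.
\]
\vskip0.1truecm
The same holds on the Wiener amalgam spaces $W(L^p,L^q)$, $1<p,q<\infty$, and this range is optimal. It follows that localization operators with bounded quasi-concave symbols act on all these spaces (Corollary \ref{quasi}), in contrast with general bounded symbols.

In higher dimension, Fefferman's theorem on the ball multiplier \cite{Fe} leaves only $p=q=2$. Our second result shows that the $L^2$ estimate also breaks down, for a different reason (see Theorem \ref{counter}).
\vskip0.1truecm
\textit{Let $d\geq4$. For every large $R$ there are a convex set $K\subset\R^{2d}$, contained in a ball of radius $R$, and a function $f$ with $\|f\|_2=1$, such that}
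\[
\int_KW(f,f)\geq c_dR^{d-7/2}.
\]
\vskip0.1truecm
Thus uniform boundedness on $W(L^p,L^q)(\R^d)$ is decided for all $(d,p,q)$ except $(2,2,2)$ and $(3,2,2)$. We have not been able to settle these two cases.

Let us describe the methods. For $d=1$, the operator $L_K$ is a difference of two singular integrals with kernels of the form
\[
\frac{e^{i(x-y)\phi((x+y)/2)}}{x-y},
\]
where $\phi$ is convex or concave and has no further regularity. We separate a part near the diagonal, controlled by the maximal Hilbert transform, from an oscillating part, treated by almost orthogonality. This general scheme is that of Ricci and Stein \cite{RS} for polynomial phases. Here the curvature $\phi''$ may be an arbitrary positive measure, for instance a Cantor measure, so the scale at which oscillation begins is chosen by a stopping time. Orthogonality between the pieces comes from the fact that, at a fixed abscissa, the heights of the tangent lines to a convex graph are ordered on either side of that abscissa. The relevance of tangent chords to Weyl operators is familiar from Berry's semiclassical analysis \cite{Be}. For $d\geq4$ we construct a Wigner distribution concentrated near a convex hypersurface. We then corrugate the hypersurface in phase with it, as much as convexity allows.

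Section 2 collects the tools we need. Section 3 contains the estimate for the oscillatory singular integral. Sufficient and necessary conditions for uniform boundedness are proved in Sections 4 and 5. Section 6 gives applications to the STFT and to the recovery of the energy from the Wigner distribution.

\vskip0.3truecm
\textbf{Notation.} We set $\hat f(\omega)=\int f(t)e^{-2\pi it\omega}dt$, $T_af=f(\cdot-a)$ and $M_\omega f(t)=e^{2\pi it\omega}f(t)$. The exponent conjugate to $p$ is $p'$. If $Q$ is an interval, $|Q|$ is its length and $kQ$ is the concentric interval of length $k|Q|$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide constants which may depend on the dimension, on exponents and on fixed auxiliary functions. They never depend on $K$, $\phi$, $\varepsilon$, $j$ or $R$.

\section{Time-Frequency Methods}

\subsection{Properties of the Wigner distribution}
For $f,g\in\cS(\R^d)$ we have $W(f,g)\in\cS(\R^{2d})$, continuously in $f$ and $g$, and $\int W(f,g)=\la f,g\ra$. The following facts are standard or immediate from the definitions; see \cite[Chapter 4]{Gr}, and \cite{CG} for (v).

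\begin{lemma}\label{wigner}
Let $f,g\in\cS(\R^d)$ and $g^*(t)=g(-t)$.

(i) $\|W(f,g)\|_2=\|f\|_2\|g\|_2$.

(ii) We have
\[
W(f,g)(x,\omega)=2^d\int f(y)\overline{g(2x-y)}e^{-4\pi i(y-x)\omega}dy=2^de^{4\pi ix\omega}V_{g^*}f(2x,2\omega).
\]

(iii) $W(M_\xi T_af,M_\xi T_ag)=T_{(a,\xi)}W(f,g)$, and
\[
W(T_af,T_{-a}g)(x,\omega)=e^{-4\pi ia\omega}W(f,g)(x,\omega).
\]

(iv) If $f$ is supported in a ball $B$, then $W(f,f)$ is supported in $B\times\R^d$.

(v) If $\f_1,\f_2$ belong to the Feichtinger algebra $M^1$, then $W(\f_2,\f_1)\in L^1$, and $\gaw=L_{a*W(\f_2,\f_1)}$ for $a\in L^\infty$.
\end{lemma}

\subsection{Function spaces}
For $1\leq p,q\leq\infty$, the Wiener amalgam space $W(L^p,L^q)$ has norm
\[
\|f\|_{p,q}=\big\|\big(\|f\|_{L^p(n+[0,1)^d)}\big)_{n\in\Z^d}\big\|_{\ell^q},
\]
so that $\|f\|_{p,p}=\|f\|_p$. It is the mixed-norm space $\ell^q(L^p)$. Hence, for $1<p,q<\infty$, its dual is $W(L^{p'},L^{q'})$, and the Riesz--Thorin theorem holds jointly in $(1/p,1/q)$ \cite{BP}.

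On the real line, let $M$ be the Hardy--Littlewood maximal operator and $M_rf=(M|f|^r)^{1/r}$. Let
\[
Hf(x)={\rm p.v.}\int\frac{f(y)}{x-y}\,dy,\qquad H^*f(x)=\sup_{\varepsilon>0}\Big|\int_{|x-y|>\varepsilon}\frac{f(y)}{x-y}\,dy\Big|.
\]

\begin{lemma}\label{classical}
The operators $M$, $H$ and $H^*$ are bounded on $W(L^p,L^q)(\R)$ for $1<p,q<\infty$.
\end{lemma}

\begin{proof}
Put $f^n=f\chi_{[n-1,n+2)}$, $a_k=\int_k^{k+1}|f|$ and $b_k=\int_k^{k+1}f$. For $x\in[n,n+1)$,
\begin{align*}
Mf(x)&\lesssim Mf^n(x)+\sup_{N\geq1}\frac1N\sum_{|k-n|\leq N}a_k,\\
|Hf(x)|&\lesssim|Hf^n(x)|+\Big|\sum_{|k-n|\geq2}\frac{b_k}{n-k}\Big|+\sum_k\frac{a_k}{1+|n-k|^2}.
\end{align*}
Now use the boundedness of $M$ and $H$ on $L^p$, and of their discrete analogues on $\ell^q$. The claim for $H^*$ follows from Cotlar's inequality $H^*f\lesssim M(Hf)+Mf$.
\end{proof}

\subsection{Almost orthogonality and oscillatory integrals}
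We use two classical $L^2$ criteria. \emph{Schur's test} states that an operator with kernel $G$ has norm at most
\[
\Big(\sup_y\int|G(y,y')|\,dy'\Big)^{1/2}\Big(\sup_{y'}\int|G(y,y')|\,dy\Big)^{1/2}.
\]
The \emph{Cotlar--Stein lemma} \cite[Chapter VII]{St} states that, if $\|B_s^*B_{s'}\|$ and $\|B_sB_{s'}^*\|$ are at most $c(|s-s'|)^2$ for all $s,s'\in\Z$, then every finite sum $\sum B_s$ has norm at most $\sum_{n\in\Z}c(|n|)$.

\begin{lemma}\label{vdc}
Let $\theta$ be a real $C^2$ function on a bounded interval $X$, with $|\theta'|\geq\lambda>0$ and $\int_X|\theta''|\leq A\lambda$. If $b$ is monotone and $0\leq b\leq b_0$, then
\[
\Big|\int_Xe^{i\theta}b\Big|\lesssim(1+A)\frac{b_0}\lambda.
\]
\end{lemma}

\begin{proof}
An integration by parts gives $|\int_{X'}e^{i\theta}|\leq(2+A)/\lambda$ for every interval $X'\subset X$. Moreover $b=\int_0^{b_0}\chi_{\{b>u\}}du$, and the sets $\{b>u\}$ are intervals.
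\end{proof}

\section{Boundedness of an Oscillatory Hilbert Transform}

Throughout this section $\phi\in C^2(\R)$ is real and $\inf\phi''>0$. These assumptions are only qualitative. We write
\[
t=x-y,\qquad m=\frac{x+y}2,\qquad\mu(E)=\int_E\phi''.
\]
We fix $\varepsilon>0$ and study the operator $T$ with kernel
\begin{equation}\label{kernel}
k(x,y)=\chi_{\{|t|>\varepsilon\}}\frac{e^{it\phi(m)}}{t}.
\end{equation}
The functions $f,g$ are bounded and compactly supported, so that all integrals converge absolutely.

Let $\cQ$ be the family of maximal half-open dyadic intervals $Q$ such that
\begin{equation}\label{stop}
|Q|^2\mu(3Q)\leq1.
\end{equation}
Condition \eqref{stop} passes to subintervals. It fails for long intervals, and it holds for all sufficiently short intervals meeting a given compact set. Thus $\cQ$ is a locally finite partition of $\R$. We put $\rho(u)=|Q|$ for $u\in Q\in\cQ$.

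\begin{lemma}\label{whitney}
(i) If $Q\in\cQ$, then $\mu(7Q)>(2|Q|)^{-2}$.

(ii) If $|u-v|<\rho(u)/2$, then $\rho(u)/2\leq\rho(v)\leq2\rho(u)$.
\end{lemma}

\begin{proof}
The dyadic parent $\widehat Q$ of $Q$ violates \eqref{stop}, and $3\widehat Q\subset7Q$. This gives (i). If $Q,Q'\in\cQ$ were adjacent with $|Q'|\leq|Q|/4$, then $3\widehat{Q'}\subset3Q$, and $\widehat{Q'}$ would satisfy \eqref{stop}. So the lengths of adjacent intervals differ by a factor of at most $2$, which gives (ii).
\end{proof}

Let $T_{\rm near}$ be the operator with kernel $k\chi_{\{|t|<\rho(m)\}}$. For $j\geq0$, let $T_j$ be the operator with kernel
\[
k(x,y)\,\chi_{\{2^j\rho(m)\leq t<2^{j+1}\rho(m)\}}.
\]
Since $k(x,y)=-\overline{k(y,x)}$, we have
\begin{equation}\label{decomp}
T=T_{\rm near}+\sum_{j\geq0}(T_j-T_j^*).
\end{equation}
For given $f$ and $g$, only finitely many terms contribute to $\la Tf,g\ra$.

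\subsection{Estimates without oscillation}

\begin{lemma}\label{near}
Let $\Phi$ be a primitive of $\phi$. Then
\[
|T_{\rm near}f|\lesssim H^*(e^{-i\Phi}f)+Mf.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{whitney} (ii),
\[
\{|t|<\rho(x)/2\}\subset\{|t|<\rho(m)\}\subset\{|t|<2\rho(x)\},
\]
and $\rho(x)\asymp\rho(m)$ on the middle set. If $m\in Q\in\cQ$ and $|t|<|Q|$, then $x,y\in3Q$. Hence
\begin{align*}
|\Phi(x)-\Phi(y)-t\phi(m)|&=\Big|\int_y^x\big[\phi(u)-\phi(m)-\phi'(m)(u-m)\big]du\Big|\\
&\leq t^2\mu(3Q)\leq\frac{t^2}{\rho(m)^2}.
\end{align*}
Therefore the kernel of $T_{\rm near}$ equals
\[
e^{i\Phi(x)}\frac{\chi_{\{\varepsilon<|t|<\rho(x)/2\}}}{t}e^{-i\Phi(y)}+O\Big(\frac{\chi_{\{|t|<2\rho(x)\}}}{\rho(x)}\Big),
\]
and the claim follows.
\end{proof}

The size of the kernel of $T_j$ is that of a linearized bilinear maximal function, as studied by Lacey \cite{La}. We can afford a small loss in $j$, and then an elementary argument suffices.

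\begin{lemma}\label{loss}
For $1<p,q<\infty$ and every $\delta>0$,
\[
|\la T_jf,g\ra|\leq C_{p,q,\delta}\,2^{\delta j}\|f\|_{p,q}\|g\|_{p',q'}.
\]
\end{lemma}

\begin{proof}
Put $\ell_Q=2^j|Q|$. Then $|\la T_jf,g\ra|\leq2\Lambda_j(f,g)$, where
\[
\Lambda_j(f,g)=\sum_{Q\in\cQ}\frac1{\ell_Q}\int_Q\int_{|\tau|<\ell_Q}|f(m-\tau)g(m+\tau)|\,d\tau\,dm.
\]

First let $p=q$. We may take $\delta$ so small that the exponents defined by $1/r=1/p+\delta/2$ and $1/s=1/p'+\delta/2$ exceed $1$. Let $I$ be the interval concentric with $Q$ of length $3\ell_Q$, and put $f_I=|f|\chi_I$, $g_I=|g|\chi_I$. The inner integral is at most $(f_I*g_I)(2m)$. By H\"older's and Young's inequalities, the term corresponding to $Q$ is
\begin{align*}
&\lesssim\ell_Q^{-1}|Q|^{1-\delta}\|f_I*g_I\|_{1/\delta}\leq\ell_Q^{-1}|Q|^{1-\delta}\|f_I\|_r\|g_I\|_s\\
&\lesssim\ell_Q^{\delta}|Q|^{1-\delta}\inf_QM_rf\,\inf_QM_sg\leq2^{\delta j}\int_QM_rf\,M_sg.
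\end{align*}
The intervals $Q$ are disjoint, $r<p$ and $s<p'$. So the maximal theorem gives
\begin{equation}\label{Lambda}
\Lambda_j(f,g)\lesssim2^{\delta j}\|f\|_p\|g\|_{p'}.
\end{equation}

Now let $p,q$ be arbitrary. The terms with $\ell_Q<1$ only pair values of $f$ and $g$ at distance less than $2$. By \eqref{Lambda}, their sum is
\[
\lesssim2^{\delta j}\sum_{|n-n'|\leq2}\|f\|_{L^p(n,n+1)}\|g\|_{L^{p'}(n',n'+1)}\lesssim2^{\delta j}\|f\|_{p,q}\|g\|_{p',q'}.
\]
For the remaining terms, put $F(u)=\|f\|_{L^p(u-1,u+1)}$ and $G(u)=\|g\|_{L^{p'}(u-1,u+1)}$. H\"older's inequality gives
\[
\int_{|\tau-\sigma|<1}|f(m-\tau)g(m+\tau)|\,d\tau\leq F(m-\sigma)G(m+\sigma).
\]
Integrating over $|\sigma|<2\ell_Q$, we see that the terms with $\ell_Q\geq1$ contribute at most a constant times $\Lambda_{j+1}(F,G)$. We conclude by \eqref{Lambda} with exponent $q$, since $\|F\|_q\lesssim\|f\|_{p,q}$ and $\|G\|_{q'}\lesssim\|g\|_{p',q'}$.
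\end{proof}

\subsection{The gain on $L^2$}
Fix $j\geq0$. For $s\in\Z$ let $\cQ_s=\{Q\in\cQ:|Q|=2^s\}$. For $Q\in\cQ_s$ put
\[
k_Q(x,y)=k(x,y)\,\chi_Q(m)\,\chi_{[2^{j+s},2^{j+s+1})}(t).
\]
Let $B_s$ be the operator with kernel $\sum_{Q\in\cQ_s}k_Q$, so that $T_j=\sum_sB_s$.

For $s\leq s'$, $Q\in\cQ_s$ and $Q'\in\cQ_{s'}$, define
\[
G_{Q,Q'}(y,y')=\int\overline{k_Q(x,y)}\,k_{Q'}(x,y')\,dx.
\]
Let $N(Q,Q')$ be the number of intervals of $\cQ_s$ which lie between $Q$ and $Q'$. The next lemma is where convexity produces cancellation.

\begin{lemma}\label{pair}
We have
\[
|G_{Q,Q'}(y,y')|\lesssim\frac{2^{-2j-s'}}{1+N(Q,Q')}.
\]
\end{lemma}

\begin{proof}
Write $m=(x+y)/2$, $m'=(x+y')/2$ and $N=N(Q,Q')$. Then $G_{Q,Q'}(y,y')=\int_Xe^{i\theta}b$, where
\[
\theta(x)=(x-y')\phi(m')-(x-y)\phi(m),\qquad b(x)=\frac1{(x-y)(x-y')}.
\]
The set $X$ is an intersection of intervals, hence an interval, and $|X|\leq2^{s+1}$. On $X$ we have $m\in Q$, $m'\in Q'$ and
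\begin{equation}\label{distances}
2^{j+s-1}\leq x-m\leq2^{j+s},\qquad2^{j+s'-1}\leq x-m'\leq2^{j+s'}.
\end{equation}
Also, $b$ is decreasing and $0<b\leq2^{-2j-s-s'}$. Taking absolute values proves the lemma for $N<12$.

Let $N\geq12$. Let $\Gamma$ be the closure of the gap between $Q$ and $Q'$. All but at most six of the $N$ intervals $P\in\cQ_s$ in the gap satisfy $7P\subset\Gamma$, and the intervals $7P$ overlap at most seven times. By Lemma \ref{whitney} (i),
\begin{equation}\label{mass}
\mu(\Gamma)\gtrsim N4^{-s}.
\end{equation}

The derivative of $(x-y)\phi(m)$ with respect to $x$ is $\phi(m)+(x-m)\phi'(m)$. This is the height at $x$ of the tangent to $\phi$ at $m$. Therefore
\[
\theta'(x)=\int_m^{m'}(x-u)\phi''(u)\,du.
\]
By \eqref{distances}, $x-u\geq2^{j+s-1}$ for all $u$ between $m$ and $m'$. Hence
\[
|\theta'|\geq\lambda:=2^{j+s-1}\mu(\Gamma).
\]
Next,
\[
\theta''(x)=\tfrac12(x-m')\phi''(m')-\tfrac12(x-m)\phi''(m)+\int_m^{m'}\phi''.
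\]
By \eqref{stop}, $\mu(Q)\leq4^{-s}$ and $\mu(Q')\leq4^{-s'}$. Using \eqref{distances} and then \eqref{mass}, we obtain
\begin{align*}
\int_X|\theta''|&\leq2^{j+s'}\mu(Q')+2^{j+s}\mu(Q)+2^{s+1}\big(\mu(\Gamma)+\mu(Q)+\mu(Q')\big)\\
&\lesssim2^{j-s}+2^s\mu(\Gamma)\lesssim\lambda.
\end{align*}
Lemma \ref{vdc} and \eqref{mass} now give
\[
|G_{Q,Q'}|\lesssim2^{-2j-s-s'}\lambda^{-1}\lesssim2^{-3j-s'}N^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{decay}
We have $|\la T_jf,g\ra|\lesssim2^{-j/5}\|f\|_2\|g\|_2$.
\end{proposition}

\begin{proof}
Let $n=s'-s\geq0$. The kernel of $B_s^*B_{s'}$ is
\[
G=\sum_{Q\in\cQ_s}\sum_{Q'\in\cQ_{s'}}G_{Q,Q'}.
\]
The kernel of each $B_s$ is bounded by $t^{-1}\chi_{[2^{j+s},2^{j+s+1})}(t)$. Therefore
\begin{equation}\label{schur1}
\sup_y\int|G(y,y')|\,dy'\leq1.
\end{equation}

Now fix $y'$, and consider the pairs $(Q,Q')$ for which $G_{Q,Q'}(\cdot,y')$ is not identically zero. We use the notation of the previous proof, and make three observations.

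First, $m'-y'=x-m'\in[0,2^{j+s'}]$. So there are $O(2^j)$ possible intervals $Q'$.

Second, $|m-y'|\lesssim2^{j+s'}$. So there are $O(2^{j+n})$ possible intervals $Q$. For a fixed $Q'$, each value of $N(Q,Q')$ is taken by at most three intervals $Q$. Summing over the possible $Q$, we get
\[
\sum_Q\frac1{1+N(Q,Q')}\lesssim1+j+n.
\]

Third, fix $Q$ and $Q'$. The identity $y=y'+2(m-m')$ confines $y$ to an interval of length $O(2^{s'})$. The identity $y=m-(x-m)$ confines it to an interval of length $O(2^{j+s})$. So $G_{Q,Q'}(\cdot,y')$ is supported in a set of measure $O(2^{s'}\min\{1,2^{j-n}\})$.

Combining these observations with Lemma \ref{pair}, we find
\begin{equation}\label{schur2}
\sup_{y'}\int|G(y,y')|\,dy\lesssim(1+j+n)\,2^{-j}\min\{1,2^{j-n}\}=:\beta(n).
\end{equation}
By Schur's test, \eqref{schur1} and \eqref{schur2} give $\|B_s^*B_{s'}\|\lesssim\beta(|s-s'|)^{1/2}$.

The same bound holds for $B_sB_{s'}^*$. Indeed, $k_Q(-y,-x)$ is the kernel associated in the same way with the convex function $\phi(-\cdot)$ and the interval $-Q$. The reflected partition satisfies \eqref{stop} and Lemma \ref{whitney} (i), which are the only properties we used. So the estimate applies to the transposes $B_s^t$, and $\|B_sB_{s'}^*\|=\|(B_s^t)^*B_{s'}^t\|$.

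Finally, the Cotlar--Stein lemma bounds the norm of every finite sum $\sum B_s$ by a constant times
\[
\sum_{n\geq0}\beta(n)^{1/4}\lesssim(1+j)^{5/4}2^{-j/4}\lesssim2^{-j/5}.\qedhere
\]
\end{proof}

\begin{theorem}\label{oscill}
Let $1<p,q<\infty$. There is a constant $C_{p,q}$ such that, for every $\phi$ as above, every bounded interval $J$ and every $\varepsilon>0$,
\begin{equation}\label{oscest}
\Big|\iint_{|t|>\varepsilon}\chi_J(m)\frac{e^{it\phi(m)}}{t}f(y)\overline{g(x)}\,dx\,dy\Big|\leq C_{p,q}\|f\|_{p,q}\|g\|_{p',q'}.
\end{equation}
\end{theorem}

\begin{proof}
Choose $0<\vartheta<1$ and $1<p_0,q_0<\infty$ with
\[
\frac1p=\frac\vartheta2+\frac{1-\vartheta}{p_0},\qquad\frac1q=\frac\vartheta2+\frac{1-\vartheta}{q_0}.
\]
Interpolate Proposition \ref{decay} with Lemma \ref{loss}, the latter taken at $(p_0,q_0)$ with $\delta=\vartheta/10$. The norm of $T_j$ on $W(L^p,L^q)$ is then $O(2^{-\vartheta j/10})$. The dual exponents give a geometrically decaying bound for $T_j^*$. By \eqref{decomp} and Lemmas \ref{classical} and \ref{near}, $T$ is bounded on $W(L^p,L^q)$, uniformly in $\phi$ and $\varepsilon$.

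To insert $\chi_J(m)$, it suffices to insert $\chi_{\{m>c\}}$, $c\in\R$. The kernel
\[
k(x,y)\big(\chi_{\{m>c\}}-\chi_{\{x>c\}}\chi_{\{y>c\}}\big)
\]
vanishes unless $x$ and $y$ lie on opposite sides of $c$, and it is bounded by $|x-y|^{-1}$. So the corresponding operator is dominated pointwise by
\[
\big|H(|f|\chi_{(c,\infty)})\big|+\big|H(|f|\chi_{(-\infty,c)})\big|,
\]
and Lemma \ref{classical} applies again.
\end{proof}

\section{Sufficient Boundedness Conditions}

We can now prove the weak form of Flandrin's conjecture, which is the case $p=q=2$, $f=g$ of the following result.

\begin{theorem}\label{main}
Let $d=1$ and $1<p,q<\infty$. There is a constant $C_{p,q}$ such that
\begin{equation}\label{uniform}
\Big|\int_KW(f,g)\Big|\leq C_{p,q}\|f\|_{p,q}\|g\|_{p',q'}
\end{equation}
for every convex set $K\subset\R^{2d}$ and all $f,g\in\cS(\R^d)$. Thus $L_K$ is bounded on $W(L^p,L^q)(\R)$, uniformly in $K$.
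\end{theorem}

\begin{proof}
The boundary of a convex set has measure zero, and $W(f,g)\in\cS(\R^2)$. By approximation, we may therefore assume that $K$ is open and bounded and that $f,g\in C_0^\infty$. Then
\[
K=\{(m,\omega):m\in J,\ \phi_-(m)<\omega<\phi_+(m)\},
\]
where $J$ is an open interval and $\phi_-$ and $-\phi_+$ are bounded and convex on $J$. By Fubini's theorem,
\begin{equation}\label{LK}
\int_KW(f,g)=\iint\chi_J(m)\frac{e^{2\pi it\phi_+(m)}-e^{2\pi it\phi_-(m)}}{2\pi it}f(y)\overline{g(x)}\,dx\,dy.
\end{equation}

Let $J_0\subset J$ be a compact interval. On $J_0$, the function $\phi_-$ is a uniform limit of functions $\phi\in C^2(\R)$ with $\inf\phi''>0$. To see this, extend $\phi_-|_{J_0}$ by supporting lines, mollify, and add a small multiple of $m^2$. Hence \eqref{oscest} holds on $J_0$ with $\phi=2\pi\phi_-$. By complex conjugation it also holds with $\phi=2\pi\phi_+$.

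This bounds the part of the integral in \eqref{LK} where $m\in J_0$ and $|t|>\varepsilon$. The kernel in \eqref{LK} is bounded, so we may let $\varepsilon\to0$ and $J_0\uparrow J$.
\end{proof}

A function $a\geq0$ is \emph{quasi-concave} if all the sets $\{a>u\}$ are convex. No smoothness is required in the next statement.

\begin{corollary}\label{quasi}
Let $a\in L^\infty(\R^2)$ be nonnegative and quasi-concave, let $\f_1,\f_2\in M^1(\R)$, and let $1<p,q<\infty$. Then $L_a$ and $\gaw$ are bounded on $W(L^p,L^q)(\R)$, with
\[
\|L_a\|\leq C_{p,q}\|a\|_\infty,\qquad\|\gaw\|\leq C_{p,q}\|a\|_\infty\|W(\f_2,\f_1)\|_1.
\]
\end{corollary}

\begin{proof}
The first estimate follows from Theorem \ref{main}, since $a=\int_0^{\|a\|_\infty}\chi_{\{a>u\}}du$ almost everywhere. By Lemma \ref{wigner} (v), for $f,g\in\cS$,
\[
\la\gaw f,g\ra=\int W(\f_2,\f_1)(z)\,\la L_{T_za}f,g\ra\,dz.
\]
The translates $T_za$ are quasi-concave, so the second estimate follows from the first.
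\end{proof}

\section{Necessary Boundedness Conditions}

We begin with the restrictions that come from Fourier multipliers.

\begin{proposition}\label{exponents}
Let $1\leq p,q\leq\infty$, and suppose that \eqref{uniform} holds for all convex sets $K\subset\R^{2d}$. If $d=1$, then $1<p,q<\infty$. If $d\geq2$, then $p=q=2$.
\end{proposition}

\begin{proof}
If $K=\R^d\times E$, then $L_K$ is the Fourier multiplier with symbol $\chi_E$.

For $d=1$, the choice $E=(0,\infty)$ gives $|\la Hf,g\ra|\lesssim\|f\|_{p,q}\|g\|_{p',q'}$. This fails for $p=1$: let $f$ approximate a Dirac mass at $0$, and let $g$ approximate $\chi_{(0,1)}$ boundedly. It fails for $q=1$: let $f\geq0$ be a fixed bump at $0$, and let $g$ approximate $\chi_{(2,N)}$, $N\to\infty$. The cases $p=\infty$ and $q=\infty$ follow by exchanging $f$ and $g$.

For $d\geq2$, let $S_N$ be the multiplier of the ball $B(0,N)$. By Fefferman's theorem \cite{Fe}, $S_1$ is bounded on $L^r$ only for $r=2$. Apply \eqref{uniform} to $S_N$ and to $f(N\cdot)$, $g(N\cdot)$, where $f,g\in C_0^\infty$ and $N$ is large. This gives $|\la S_1f,g\ra|\lesssim\|f\|_p\|g\|_{p'}$, so $p=2$. Next take $\psi\in\cS$ with $\hat\psi=1$ on $B(0,1)$. Since $\|\psi*f\|_{\infty,q}\lesssim\|f\|_q$, we get
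\[
|\la S_1f,g\ra|=|\la S_1(\psi*f),\psi*g\ra|\lesssim\|f\|_q\|g\|_{q'}.
\]
So $q=2$.
\end{proof}

To treat $L^2$ we need a Wigner distribution that concentrates near a convex hypersurface. Let $d\geq2$. We write $u=(u_1,u')$ and $v=(v_1,v')$ for points of $\R\times\R^{d-1}$, and we put $z=(u,v')\in\R^{2d-1}$. Define
\[
s(u)=u_1|u|^2
\]
and
\[
h(z)=\partial_1s(u)+|v'-\nabla_{u'}s(u)|^2=3u_1^2+|u'|^2+|v'-2u_1u'|^2.
\]
Since $\Hess h(0)\geq2I$, we can fix $0<r<1/4$ such that $\Hess h\geq I$ and $|h|\leq1/4$ on the ball $B_r\subset\R^{2d-1}$ centered at $0$. Let $e_1=(1,0,\dots,0)\in\R^d$.

\begin{lemma}\label{test}
For every large $R$ there are $f,g\in C_0^\infty(\R^d)$ with $\|f\|_2\asymp\|g\|_2\asymp1$,
\[
\supp f\subset B(Re_1,1),\qquad\supp g\subset B(-Re_1,R/2),
\]
such that the function
\[
F(z,v_1)=R^{d-1/2}\,W(f,g)(Ru/2,Rv/2)
\]
has the following properties.

(a) $|\partial^\alpha F|\lesssim R^{2|\alpha|}$ on $B_r\times[-1,1]$, for $|\alpha|\leq2$.

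(b) $\int_{B_{r/2}}|F(z,h(z)+c)|^2dz\gtrsim1$ for some $c\in[-1/4,1/4]$.
\end{lemma}

\begin{proof}
Let $\delta=r/10$, $\gamma(\zeta)=(|\zeta|^2,\zeta)$ for $\zeta\in\R^{d-1}$, and $\Sigma=\{\gamma(\zeta):|\zeta|\leq\delta\}$. Put $\gamma_R(\zeta)=R\gamma(\zeta/R)$. We use two elementary estimates. If $\Psi$ ranges over a bounded subset of $\cS(\R^d)$, then
\begin{equation}\label{tube}
\int_{|\zeta|\leq\delta R}|\Psi(Rw-\gamma_R(\zeta))|\,d\zeta\lesssim(1+R\dist(w,\Sigma))^{-d}.
\end{equation}
Indeed, $|Rw-\gamma_R(\zeta)|$ is at least $R\dist(w,\Sigma)$ and at least $|Rw'-\zeta|$. Moreover, for $\lambda\geq1$ the set $\{R\dist(w,\Sigma)\leq\lambda\}$ has measure $O(\lambda^d/R)$. Hence, for $L\geq0$,
\begin{equation}\label{tail}
\int_{R\dist(w,\Sigma)\geq L}(1+R\dist(w,\Sigma))^{-2d}\,dw\lesssim\frac1{(1+L)R}.
\end{equation}

Choose $\eta\in C_0^\infty(B(0,1))$ with $\hat\eta\geq0$ and $\hat\eta(0)>0$. Choose a real $\psi\in C_0^\infty(B(0,\delta))$ with $\|\psi\|_2=1$. Define
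\begin{align*}
f_0(y)&=R^{-(d-1)/2}\eta(y)\int_{|\zeta|\leq\delta R}e^{2\pi iy\gamma_R(\zeta)}\,d\zeta,\\
g_0(y)&=R^{-d/2}\psi(y/R)\,e^{2\pi iR^2s(y/R)},
\end{align*}
and let $f=T_{Re_1}f_0$ and $g=T_{-Re_1}g_0$. Clearly $\|g\|_2=1$. We have
\[
\hat f_0(\xi)=R^{-(d-1)/2}\int_{|\zeta|\leq\delta R}\hat\eta(\xi-\gamma_R(\zeta))\,d\zeta,
\]
so \eqref{tube} and \eqref{tail} give $\|f\|_2\lesssim1$. Since $\hat\eta\geq0$, we also have $\hat f_0\gtrsim R^{-(d-1)/2}$ on a neighborhood of fixed width of $\{\gamma_R(\zeta):|\zeta|\leq\delta R/2\}$. Thus $\|f\|_2\gtrsim1$.

By Taylor's formula,
\[
R^2s(u-y/R)=R^2s(u)-Ry\,\nabla s(u)+P(u,y),
\]
where $P(u,y)=\frac12\Hess s(u)[y,y]-s(y)/R$. Let $\Psi(u,\cdot)$ be the Fourier transform of
\[
y\longmapsto\eta(y)\,\psi(u-y/R)\,e^{-2\pi iP(u,y)}.
\]
For large $R$ it vanishes unless $|u|\leq2\delta$. Together with its derivatives in $u$, it stays in bounded subsets of $\cS(\R^d)$, uniformly in $u$ and $R$. Lemma \ref{wigner} (ii) and (iii) give
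\[
F=2^de^{\pi iR^2(uv-2s(u)-2v_1)}\int_{|\zeta|\leq\delta R}\Psi\big(u,R(v-\nabla s(u))-\gamma_R(\zeta)\big)\,d\zeta.
\]
On a bounded set each derivative costs a factor of at most $CR^2$, so \eqref{tube} proves (a). It also shows that
\[
|F|\lesssim\chi_{\{|u|\leq2\delta\}}(1+R\dist(w,\Sigma))^{-d},\qquad w=v-\nabla s(u).
\]

On the other hand, by Lemma \ref{wigner} (i),
\[
\int|F|^2\,du\,dv=R^{2d-1}(2/R)^{2d}\|f\|_2^2\|g\|_2^2\gtrsim R^{-1}.
\]
In view of \eqref{tail}, we can fix $L$, independent of $R$, such that at least half of this integral comes from the set
\[
|u|\leq2\delta,\qquad\dist(w,\Sigma)\leq L/R.
\]
For large $R$, on this set we have $|v'|\leq2\delta$, hence $z\in B_{r/2}$, and
\[
|v_1-h(z)|=\big|w_1-|w'|^2\big|\leq2L/R.
\]
Consequently
\[
\int_{-2L/R}^{2L/R}\int_{B_{r/2}}|F(z,h(z)+c)|^2\,dz\,dc\gtrsim R^{-1},
\]
which proves (b).
\end{proof}

\begin{theorem}\label{counter}
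Let $d\geq4$. There is $c_d>0$ with the following property. For every large $R$ there are a convex set $K\subset B(0,R)\subset\R^{2d}$, containing a ball of radius $c_dR$, and functions $f_\pm\in C_0^\infty(\R^d)$ with $\|f_\pm\|_2=1$, such that
\[
\int_KW(f_+,f_+)\geq c_dR^{d-7/2},\qquad\int_KW(f_-,f_-)\leq-c_dR^{d-7/2}.
\]
\end{theorem}

\begin{proof}
Take $f,g,F,c$ from Lemma \ref{test}, and put $G(z)=F(z,h(z)+c)$. Replacing $f$ by $if$ if necessary, we may assume that $\int_{B_{r/2}}(\re G)^2\gtrsim1$. Fix $\vartheta\in C_0^\infty(B_r)$ with $0\leq\vartheta\leq1$ and $\vartheta=1$ on $B_{r/2}$, and define
\[
\sigma(z)=\kappa R^{-4}\vartheta(z)\re G(z).
\]
By (a), we can fix $\kappa>0$, independent of $R$, so small that $\|\Hess\sigma\|\leq1$ and $|\sigma|\leq1/4$. Since $\Hess h\geq I$ on $B_r$, both sets
\[
E_k=\{(u,v):z\in B_r,\ h(z)+c+k\sigma(z)<v_1<1\},\qquad k=0,1,
\]
are convex. They contain $\{z\in B_r,\ 3/4<v_1<1\}$ and lie in $B(0,2)$.

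Using (a) again, we get
\begin{align*}
\re\Big(\int_{E_0}F-\int_{E_1}F\Big)&=\re\int_{B_r}\int_0^{\sigma(z)}F(z,h(z)+c+\tau)\,d\tau\,dz\\
&=\int_{B_r}\sigma\re G+O\Big(R^2\int_{B_r}\sigma^2\Big).
\end{align*}
The first term is $\gtrsim R^{-4}$ and the second is $O(R^{-6})$. So one of the two sets $K=(R/2)E_k$ satisfies
\[
\Big|\re\int_KW(f,g)\Big|\gtrsim R^{2d}\cdot R^{-(d-1/2)}\cdot R^{-4}=R^{d-7/2}.
\]

On $K$ we have $|x|\leq R/8$. Hence, by Lemma \ref{wigner} (iv), $W(f,f)$ and $W(g,g)$ vanish on $K$, and
\[
\int_KW(f\pm g,f\pm g)=\pm2\re\int_KW(f,g).
\]
The supports of $f$ and $g$ are disjoint, so $\|f\pm g\|_2\asymp1$. After normalization, the functions $f+g$ and $f-g$, in the appropriate order, are the required $f_\pm$.
\end{proof}

We summarize Theorem \ref{main}, Proposition \ref{exponents} and Theorem \ref{counter}.

\begin{corollary}\label{class}
Let $d\geq1$ and $1\leq p,q\leq\infty$, and exclude the cases $(d,p,q)=(2,2,2)$ and $(3,2,2)$. Then \eqref{uniform} holds for all convex sets $K\subset\R^{2d}$ if and only if $d=1$ and $1<p,q<\infty$.
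\end{corollary}

\begin{remark}\rm
The proof of Theorem \ref{counter} is valid for $d=2,3$, but there the exponent $d-7/2$ is negative. The argument of Section 3 uses the ordering of the real line. So neither method decides the two excluded cases.
\end{remark}

\section{Further results}

Lieb \cite{Li} proved that $\|V_gf\|_r\lesssim\|f\|_p\|g\|_{p'}$ when $r\geq\max\{p,p'\}$. This range is sharp \cite{CN}, so there is no such estimate in $L^1$. In one dimension, integrals over convex sets provide a substitute, once the STFT is given its symmetric phase.

\begin{corollary}
Let $1<p,q<\infty$. For every convex set $K\subset\R^2$ and all $f,g\in\cS(\R)$,
\[
\Big|\int_Ke^{\pi ix\omega}V_gf(x,\omega)\,dx\,d\omega\Big|\leq2C_{p,q}\|f\|_{p,q}\|g\|_{p',q'}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{wigner} (ii), the integral equals $2\int_{K/2}W(f,g^*)$. Apply Theorem \ref{main}.
\end{proof}

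Finally, we consider the identity $\int W(f,f)=\|f\|_2^2$, on which the reading of $W(f,f)$ as an energy distribution rests. For a generic $f\in L^2$ the integral does not converge absolutely \cite{Le}. Call $(K_n)$ a \emph{convex exhaustion} if it is an increasing sequence of bounded convex sets whose union is $\R^{2d}$.

\begin{corollary}
(i) Let $d=1$. For every convex exhaustion and all $f,g\in L^2(\R)$,
\[
\lim_{n\to\infty}\int_{K_n}W(f,g)=\la f,g\ra.
\]

(ii) Let $d\geq4$. There are a convex exhaustion and $f\in L^2(\R^d)$ such that the sequence $\int_{K_n}W(f,f)$ is unbounded.
\end{corollary}

\begin{proof}
For bounded $K$, the form $\int_KW(f,g)$ is continuous on $L^2\times L^2$, by Lemma \ref{wigner} (i). Statement (i) holds for $f,g\in\cS$ by dominated convergence. It extends to $L^2$ because Theorem \ref{main} bounds the forms uniformly in $n$.

For (ii), translate the sets of Theorem \ref{counter} so that they contain $B(0,c_dR)$ and lie in $B(0,2R)$. By Lemma \ref{wigner} (iii), this does not change $\|L_K\|$. A rapidly increasing sequence of radii then gives a convex exhaustion with $\|L_{K_n}\|\to\infty$. If $\la L_{K_n}f,f\ra$ were bounded for each $f\in L^2$, polarization and the Banach--Steinhaus theorem would give $\sup_n\|L_{K_n}\|<\infty$, a contradiction.
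\end{proof}

\end{document}
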